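\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\CT}{CT}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A grid class that is not D-finite]{A monotone grid class whose generating function is not D-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone grid class consists of the permutations whose diagrams can be cut into rectangles with monotone contents, as prescribed by a fixed matrix. Bevan conjectured in 2015 that every such class has a D-finite generating function.

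We disprove this conjecture with an explicit $0/1$ matrix that has twelve columns, ten rows and a connected row-column graph. The counting sequence of its grid class cannot even be approximated by a P-recursive sequence with an exponentially small relative error.

The proof resembles the colouring method of Borga and Penaguiao. We colour the entries of a permutation by cells, locate the typical colourings in a cycle polytope, and then forget the colours. Up to an exponentially small error, this last step divides the generating function by a series with a logarithmic singularity.
\end{abstract}

\section{Introduction}

Generating functions of permutation classes can be very complicated. Garrabrant and Pak~\cite{GP} found a finitely based class whose generating function is not D-finite, and simpler examples have appeared since (see~\cite{Vat26}). One therefore looks for structural hypotheses that force good behaviour. A natural candidate is to be a \emph{monotone grid class}. These classes are among the basic tools of the structure theory of permutations~\cite{HV,Vat15}. Their growth rates are known in general, and those that have been enumerated exactly have algebraic generating functions.

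In this paper we show that a monotone grid class need not have a D-finite generating function (Theorem~\ref{thm:main}). The proof rests on a formula for the number of permutations in one particular class, valid up to an exponentially small error (Theorem~\ref{thm:quotient}).

\subsection{Monotone grid classes and their generating functions}

Let $N$ be a matrix with entries in $\{0,1,-1\}$. We index the entries by pairs (column, row), counted from the bottom-left corner, and we call the positions of the non-zero entries \emph{cells}.

\begin{defn}\label{defn:colouring}
An \emph{$N$-colouring} of a permutation $\sigma$ assigns a cell of $N$, its \emph{colour}, to each entry of $\sigma$, in such a way that:
\begin{enumerate}
\item the column of the colour is a weakly increasing function of the position of the entry;
\item the row of the colour is a weakly increasing function of the value of the entry;
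\item the entries of colour $e$ form an increasing sequence if $N_e=1$, and a decreasing sequence if $N_e=-1$.
\end{enumerate}
The \emph{monotone grid class} $\Grid(N)$ is the set of permutations that have an $N$-colouring, and $\Grid_n(N)$ is the set of its elements of size $n$.
\end{defn}

An $N$-colouring is the same thing as a \emph{gridding}, which is the usual term. The \emph{row-column graph} of $N$ is the bipartite graph whose vertices are the columns and the rows of $N$, with one edge for each cell.

A power series is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. Equivalently, its coefficients are \emph{P-recursive}: they satisfy a non-trivial linear recurrence with polynomial coefficients. The following conjecture comes from Bevan's thesis.

\begin{conj}[Bevan, Part I of \cite{BevThesis}]\label{conj:bevan}
The generating function of every monotone grid class is D-finite.
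\end{conj}

Our counterexample is the matrix below, where dots stand for zeros.
\begin{equation}\label{eq:matrix}
M\;=\;
\begin{array}{r|cccccccccccc}
10&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot&1&\cdot&1&\cdot\\
9&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
8&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot&\cdot&1&\cdot&\cdot\\
7&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1\\
6&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot\\
5&\cdot&1&\cdot&\cdot&1&\cdot&\cdot&1&\cdot&\cdot&\cdot&1\\
4&1&\cdot&\cdot&1&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
3&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&1\\
2&\cdot&1&\cdot&\cdot&1&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot\\
1&1&\cdot&\cdot&1&\cdot&\cdot&1&\cdot&\cdot&1&\cdot&\cdot\\
\hline
&1&2&3&4&5&6&7&8&9&10&11&12
\end{array}
\end{equation}

\begin{thm}\label{thm:main}
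Let $a_n=|\Grid_n(M)|$. The series $\sum_n a_nz^n$ is not D-finite, so Conjecture~\ref{conj:bevan} is false. Moreover, there is no P-recursive sequence $(b_n)$ such that
$$b_n=a_n\bigl(1+O(\kappa^n)\bigr)\qquad\text{for some }0<\kappa<1 .$$
\end{thm}

\begin{rem}
The row-column graph of $M$ is connected and all the cells are increasing. Thus the conjecture cannot be repaired by imposing either of these conditions.
\end{rem}

\subsection{Previous results on the enumeration of grid classes}

When the row-column graph is a forest, the generating function of the class is rational, by a theorem of Albert, Atkinson, Bouvel, Ru\v{s}kuc and Vatter~\cite{AABRV}. The best known class with a cycle is that of the skew-merged permutations, whose generating function is algebraic~\cite{Atk}. For an arbitrary matrix, Bevan proved the following (see also~\cite{AV}).

\begin{thm}[Bevan \cite{BevGrowth}]
The limit of $|\Grid_n(N)|^{1/n}$ exists. It is the square of the spectral radius of the row-column graph of $N$.
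\end{thm}

Much more is known about \emph{coloured permutations}, that is, permutations together with a colouring. Their generating function is always D-finite, and it is algebraic when no component of the row-column graph has more than one cycle~\cite{BevThesis}. The difficulty in Conjecture~\ref{conj:bevan} is that one permutation may have many colourings.

The work closest to ours is that of Alshammari and Bevan~\cite{AB}. For connected graphs, they found how the entries of a typical coloured permutation are distributed among the cells. They also analysed how a typical permutation can be recoloured, and deduced first-order asymptotics for a family of classes. Section~\ref{sec:typical} follows their strategy, with the exponential error bound that we need. The concatenation used in Section~\ref{sec:forget} is the $M$-sum of Bevan, Brignall and Ru\v{s}kuc~\cite{BBR}, who showed that monotone grid classes need not be finitely based.

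\subsection{Additional results and the colouring method}

To describe the consecutive patterns of permutations avoiding a decreasing pattern, Borga and Penaguiao~\cite{BP} proceed in three steps. They split each permutation into increasing colour classes, making the colouring canonical by always choosing the lowest admissible colour. They describe the statistics of the coloured objects by the cycle polytope of a finite graph. Finally, they forget the colours.

Our proof has a similar outline, with cells in the role of colours. For them the last step is a linear projection of a polytope. For us it acts on generating functions, and it turns out to be a division.

To state this, we single out twelve cells of $M$:
$$\text{\emph{lower cells}: }\{1,4,7\}\times\{1,4\},\qquad \text{\emph{upper cells}: }\{2,5,8\}\times\{2,5\}.$$
A lower cell $(i,j)$ and the upper cell $(i+1,j+1)$ are called \emph{twins}. Let $G(z)$ be the generating function of the $M$-coloured permutations, counted by size. Let $H(z)$ be the generating function of those that use only upper cells. We write $\Gamma$ for the row-column graph of $M$ and $\lambda$ for its spectral radius.

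\begin{thm}\label{thm:quotient}
There is a constant $0<\theta<\lambda^2$ such that
$$|\Grid_n(M)|=[z^n]\,\frac{G(z)}{H(z)}+O(\theta^n).$$
\end{thm}

It is classical that the reciprocal of a D-finite series is rarely D-finite~\cite{HS}. Here there are two obstacles: the error term is unknown, and the numerator might cancel the effect of the denominator. We remove the error term by continuing the generating function around its dominant singularity. We rule out cancellation by showing that every branch of $G$ is holomorphic at $z=1/6$, where $H$ has a logarithmic singularity.

\subsection{Further work and open questions}

Three questions are left open by our proof.
\begin{itemize}
\item Bevan also conjectured that the generating function is algebraic when no component of the row-column graph has more than one cycle~\cite{BevThesis}. Our example does not decide this, since it needs a transcendental denominator.
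\item A quotient of D-finite series satisfies an algebraic differential equation. Is the same true of the generating function of every monotone grid class?
\item We do not know whether $\Grid(M)$ is finitely based, and we have not tried to find the smallest counterexample.
\end{itemize}

\subsection{Notation}

From now on, \emph{colouring} means $M$-colouring.

\smallskip
\textbf{The matrix and its graph.}
We identify the $25$ cells of $M$ with the edges of $\Gamma$. We denote by $\varphi$ the positive unit eigenvector of the adjacency matrix of $\Gamma$ for the eigenvalue $\lambda$, and we set $\rho=\lambda^{-2}$. Two distinct cells \emph{touch} if their columns differ by at most one and their rows differ by at most one. The following properties can be read from~\eqref{eq:matrix}.

\begin{fact}\label{fact:matrix}
Two cells touch if and only if they are twins. The graph $\Gamma$ is connected. The lower cells form a copy of $K_{2,3}$, the upper cells form a second copy that is vertex-disjoint from the first, and every other edge is a bridge.
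\end{fact}

Since $K_{2,3}$ has spectral radius $\sqrt6$ and is a proper subgraph of the connected graph $\Gamma$, we have $\rho<1/6$.

\smallskip
\textbf{Cycle polytopes.}
Let $\vec\Gamma$ be obtained from $\Gamma$ by replacing each edge with two opposite arcs. As in~\cite{BP}, the \emph{cycle polytope} $P(\vec\Gamma)$ is the convex hull of the uniform probability vectors on the arc sets of the simple directed cycles. Every $\vec x=(x_{vw})\in P(\vec\Gamma)$ is a probability vector on the arcs, and it satisfies the conservation law
$$x_v\coloneqq\sum_w x_{vw}=\sum_w x_{wv}\qquad\text{for every vertex }v.$$

\section{Typical colourings and the cycle polytope}\label{sec:typical}

In this section we show that, outside an exponentially small set, the colour of an entry is determined by the permutation up to the choice between two twins.

We start with an encoding. Given a coloured permutation, write down for each column the colours of its entries in order of position. Write down for each row the colours of its entries in order of value. This gives one word for each vertex $v$ of $\Gamma$, whose letters are edges at $v$. Each edge occurs equally often in the words of its two ends.

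Conversely, every family of words with this property comes from exactly one coloured permutation. Indeed, since colour classes are increasing, the $k$-th occurrence of $e$ in its column word and the $k$-th occurrence of $e$ in its row word must be the same entry. So the number of coloured permutations with $m_e$ entries of each colour $e$ is
\begin{equation}\label{eq:multinomial}
\prod_v\frac{m_v!}{\prod_{e\ni v}m_e!},\qquad\text{where }m_v=\sum_{e\ni v}m_e .
\end{equation}
This formula is well known~\cite{BevGrowth}.

To a coloured permutation of size $n\geq1$ we attach the vector $\vec x$ that gives weight $m_e/(2n)$ to both arcs of each edge $e$. It lies in $P(\vec\Gamma)$, being a convex combination of cycles of length two, and it satisfies $x_v=m_v/(2n)$.

\begin{defn}
Set $\varepsilon=\frac1{24}\min_v\varphi_v^2$. A coloured permutation is \emph{typical} if $|x_v-\varphi_v^2|<\varepsilon$ for every vertex $v$. Two colourings of the same permutation are \emph{equivalent} if, for every entry, the two colours are equal or are twins.
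\end{defn}

\begin{prop}\label{prop:typical}
The following statements hold.
\begin{enumerate}
\item There are at most $(n+1)^{25}\lambda^{2n}$ coloured permutations of size $n$.
\item For some $0<\theta<\lambda^2$, the number of those that are not typical is $O(\theta^n)$.
\item Any two typical colourings of the same permutation are equivalent.
\end{enumerate}
\end{prop}

The first two statements come from maximising the entropy
$$h(\vec x)=-\sum_{v,w}x_{vw}\log\frac{x_{vw}}{x_v},$$
where terms with $x_{vw}=0$ are omitted. This function is continuous on $P(\vec\Gamma)$. The next lemma is Parry's description of the Markov chain of maximal entropy~\cite{Par}, and we include its short proof.

\begin{lem}\label{lem:entropy}
For $\vec x\in P(\vec\Gamma)$ we have $h(\vec x)\leq\log\lambda$. If equality holds, then $x_v=\varphi_v^2$ for all $v$.
\end{lem}

\begin{proof}
The numbers $p_{vw}=\varphi_w/(\lambda\varphi_v)$, for adjacent $v$ and $w$, are the transition probabilities of an irreducible Markov chain. Its unique stationary law is $(\varphi_v^2)_v$. The conservation law gives $\sum x_{vw}\log p_{vw}=-\log\lambda$, and so
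$$\log\lambda-h(\vec x)=\sum_{v,w}x_{vw}\log\frac{x_{vw}}{x_vp_{vw}} .$$
The right-hand side is the relative entropy of two probability vectors. It is non-negative, and it vanishes only if $x_{vw}=x_vp_{vw}$ for all arcs. In that case, summing over $v$ shows that $(x_v)_v$ is stationary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
The factor indexed by $v$ in~\eqref{eq:multinomial} is at most $m_v^{m_v}/\prod_{e\ni v}m_e^{m_e}$. Hence the whole product is at most $\exp(2nh(\vec x))$. There are at most $(n+1)^{25}$ vectors $(m_e)$ with sum $n$, so Lemma~\ref{lem:entropy} gives~(1).

The points of $P(\vec\Gamma)$ with $|x_v-\varphi_v^2|\geq\varepsilon$ for some $v$ form a compact set. By Lemma~\ref{lem:entropy}, the maximum of $h$ on this set is smaller than $\log\lambda$. This gives~(2).

For~(3), take two typical colourings of one permutation, with vectors $\vec x$ and $\vec x\,'$. Suppose that the entry at position $p$ lies to the left of column $i$ in the first colouring and to the right of column $i$ in the second. Summing over columns, we get
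$$\sum_{k\leq i}x'_k<\frac{p}{2n}\leq\sum_{k<i}x_k .$$
Typicality then yields $\varphi_i^2<(2i-1)\varepsilon\leq23\varepsilon$, which contradicts the choice of $\varepsilon$. So the two columns of an entry differ by at most one. The same argument applies to rows. Thus the two colours of an entry are equal or touch, and Fact~\ref{fact:matrix} finishes the proof.
\end{proof}

\section{Lowest colourings and the quotient formula}\label{sec:forget}

We now prove Theorem~\ref{thm:quotient}. We choose one colouring in each equivalence class, and the key step is to count these representatives exactly.

\begin{defn}
A colouring is \emph{lowest} if every entry that has a lower colour in some equivalent colouring already has that colour. A set of entries of a coloured permutation is \emph{movable} if all its elements have upper colours and it occupies a (possibly empty) prefix of each column word and of each row word.
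\end{defn}

\begin{lem}\label{lem:lowest}
Every equivalence class contains exactly one lowest colouring. A colouring is lowest if and only if it has no non-empty movable set.
\end{lem}

\begin{proof}
In any colouring, the entries whose colours belong to a given pair of twins form an increasing sequence. This is because the lower twin is strictly to the left of and strictly below the upper one. Hence condition~(3) of Definition~\ref{defn:colouring} survives any recolouring within pairs of twins, and only conditions~(1) and~(2) need to be checked.

Given two equivalent colourings, assign to each entry the coordinatewise minimum of its two colours. This minimum is one of the two colours. The minimum of two weakly increasing functions is weakly increasing, so we obtain a colouring in the same class. The minimum of all the colourings in a class is therefore its unique lowest element.

Suppose that a colouring $c$ differs from the lowest colouring $c_0$ of its class, and let $U$ be the set of entries where they differ. These entries have upper colours in $c$. Take an entry of $U$, lying in column $i+1$ for $c$ and hence in column $i$ for $c_0$. Every earlier entry of column $i+1$ for $c$ lies in a column at most $i$ for $c_0$, so it also belongs to $U$. The same holds for rows. Thus $U$ is movable and non-empty.

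Conversely, let $U$ be a non-empty movable set for $c$. Replace the colour of each entry of $U$ by its lower twin. This moves a prefix of each affected column to the previous column, and a prefix of each affected row to the previous row. Conditions~(1) and~(2) still hold, so $c$ is not lowest.
\end{proof}

\begin{prop}\label{prop:division}
The generating function of the permutations equipped with a lowest colouring is $G(z)/H(z)$.
\end{prop}

\begin{proof}
Let $\alpha$ be a coloured permutation that uses only upper cells, and let $\beta$ be a permutation with a lowest colouring. For each vertex of $\Gamma$, concatenate the word of $\alpha$ with the word of $\beta$. This defines a coloured permutation $\alpha\beta$ of size $|\alpha|+|\beta|$. It suffices to show that every coloured permutation $\gamma$ arises in this way exactly once.

A union of movable sets is movable, so $\gamma$ has a largest movable set $U$. Let $\alpha$ and $\beta$ be the coloured permutations formed by $U$ and by its complement. Then $\alpha$ uses only upper cells, and the words of $\gamma$ are the concatenations of those of $\alpha$ and $\beta$. If $U'$ is movable in $\beta$, then $U\cup U'$ is movable in $\gamma$, so $U'$ is empty. By Lemma~\ref{lem:lowest}, the colouring of $\beta$ is lowest.

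Now let $\gamma=\alpha'\beta'$ be any decomposition of the required form. The entries of $\alpha'$ form a movable set $U''$, so $U''\subseteq U$. The set $U\setminus U''$ is movable in $\beta'$, so it is empty by Lemma~\ref{lem:lowest}. Hence $\alpha'=\alpha$ and $\beta'=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Let $\mathcal L_n$ be the set of permutations of size $n$ equipped with a lowest colouring. Consider the map $\mathcal L_n\to\Grid_n(M)$ that forgets the colours. It is surjective by Lemma~\ref{lem:lowest}. It is injective on the typical elements of $\mathcal L_n$, by Proposition~\ref{prop:typical}(3) and the uniqueness in Lemma~\ref{lem:lowest}. So Proposition~\ref{prop:typical}(2) gives
$$0\leq|\mathcal L_n|-|\Grid_n(M)|=O(\theta^n),$$
and we conclude by Proposition~\ref{prop:division}.
\end{proof}

\section{The generating function of the grid class}\label{sec:analytic}

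It remains to deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:quotient}. We first find formulas for $G$ and $H$. We then state three lemmas on their analytic continuations and derive the theorem. The lemmas are proved in the last two subsections.

\subsection{Definitions and determinant formulas}

Introduce a variable $u_e$ for each edge $e$. Let $K$ be a subgraph of $\Gamma$. If an edge $e$ of $K$ joins the column $i$ to the row $j$, set $X_{ij}=zu_e$ and $X_{ji}=u_e^{-1}$. All the other entries of $X$ are zero. We define
$$\delta(K)=\det(I-X),$$
and we write $\CT$ for the constant term in all the variables $u_e$, taken coefficientwise in $z$.

\begin{lem}\label{lem:master}
The generating function of the coloured permutations that use only edges of $K$ is $\CT\,1/\delta(K)$.
\end{lem}

\begin{proof}
MacMahon's master theorem (see~\cite{CF}) states that
$$\frac1{\det(I-X)}=\sum_{(k_v)}\Bigl[\prod_vy_v^{k_v}\Bigr]\prod_v\Bigl(\sum_wX_{vw}y_w\Bigr)^{k_v}.$$
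After expansion, the right-hand side becomes
$$\sum_f\prod_v\frac{f_v!}{\prod_wf_{vw}!}\prod_{v,w}X_{vw}^{f_{vw}},$$
where $f$ runs over the non-negative integer vectors on the arcs that satisfy the conservation law, and $f_v=\sum_wf_{vw}$. The constant term keeps exactly those $f$ that take the same value $m_e$ on the two arcs of each edge $e$. What remains is the sum of the numbers~\eqref{eq:multinomial}, weighted by $z^{\sum m_e}$.
\end{proof}

For forests and for graphs with one cycle, Lemma~\ref{lem:master} recovers formulas from~\cite{BevThesis}. We apply it to the two copies of $K_{2,3}$ and to $\Gamma$. Set
$$s=\Bigl(\sum_{i\in\{1,4,7\}}\frac{u_{i,1}}{u_{i,4}}\Bigr)\Bigl(\sum_{i\in\{1,4,7\}}\frac{u_{i,4}}{u_{i,1}}\Bigr),\qquad
t=\Bigl(\sum_{i\in\{2,5,8\}}\frac{u_{i,2}}{u_{i,5}}\Bigr)\Bigl(\sum_{i\in\{2,5,8\}}\frac{u_{i,5}}{u_{i,2}}\Bigr).$$
Eliminating the three columns of a copy leaves a $2\times2$ determinant. So the lower and the upper copies have $\delta=q(s)$ and $\delta=q(t)$ respectively, where
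$$q(s)=(1-3z)^2-z^2s .$$
We also have $\CT\,s^n=\CT\,t^n=w_n$, where
$$w_n=\sum_{i+j+k=n}\Bigl(\frac{n!}{i!\,j!\,k!}\Bigr)^2=\sum_{k=0}^n\binom nk^2\binom{2k}k .$$
Writing $W(y)=\sum_nw_ny^n$, we obtain
\begin{equation}\label{eq:H}
H(z)=\frac1{(1-3z)^2}\,W\!\left(\frac{z^2}{(1-3z)^2}\right)=1+6z+30z^2+\cdots .
\end{equation}

The numbers $w_n$ form the Ap\'ery-like sequence $\mathbf C$ of~\cite{Zag}, and they satisfy
$$(n+1)^2w_{n+1}=(10n^2+10n+3)w_n-9n^2w_{n-1}.$$
Equivalently,
\begin{equation}\label{eq:ode}
\bigl(y(1-y)(1-9y)\,W'\bigr)'+(9y-3)\,W=0 .
\end{equation}
In particular, $W$ can be continued along every path in $\C\setminus\{0,1/9,1\}$.

\begin{lem}\label{lem:det}
Set $a=1-4z+2z^2$ and $b=1-2z$. Then $\delta(\Gamma)=D(z;s,t)$, where
\begin{align*}
D(z;s,t)={}&\bigl[(1-7z+13z^2-4z^3)\,q(s)-z(1-3z)\,a\bigr]\\
&\times\bigl[(1-z)(1-3z)\,q(t)-z(1-3z)\,b\bigr]-z^2ab\,q(s)q(t).
\end{align*}
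In particular,
\begin{equation}\label{eq:Dsixth}
3\cdot6^8\,D(1/6;s,t)=567-945s-423t+257st .
\end{equation}
\end{lem}

\begin{proof}
The determinant $\delta(K)$ is a signed sum over families of vertex-disjoint directed cycles. It is therefore multiplicative over components. Moreover, if all the edges at a vertex $v$ are bridges, then
\begin{equation}\label{eq:expand}
\delta(K)=\delta(K-v)-z\sum_{w\sim v}\delta(K-v-w).
\end{equation}

Deleting row $3$ from $\Gamma$ leaves two components, one containing column $10$ and the other containing column $12$. Let $L_1,L_2$ be their determinants, and let $L_1^-,L_2^-$ be their determinants after the deletion of these two columns. By~\eqref{eq:expand},
\begin{equation}\label{eq:split}
\delta(\Gamma)=(L_1-zL_1^-)(L_2-zL_2^-)-z^2L_1^-L_2^- .
\end{equation}

Three branches hang from column $10$ in the first component.
\begin{itemize}
\item The first is the single vertex row $6$, with determinant $1$.
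\item The second is the tree on rows $8,10$ and columns $6,9,11$. Its determinant is $a$, and it becomes $1-3z$ when row $8$ is deleted.
\item The third is the lower copy of $K_{2,3}$. Its determinant is $q(s)$, and it becomes $1-3z$ when row $1$ is deleted.
\end{itemize}
Hence
$$L_1^-=a\,q(s),\qquad L_1=a\,q(s)-z\bigl[a\,q(s)+(1-3z)\,q(s)+(1-3z)\,a\bigr].$$

Two branches hang from column $12$ in the second component. One is the path formed by row $7$, column $3$ and row $9$. Its determinant is $b$, and it becomes $1-z$ when row $7$ is deleted. The other is the upper copy of $K_{2,3}$, attached through row $5$. Hence
$$L_2^-=b\,q(t),\qquad L_2=b\,q(t)-z\bigl[(1-z)\,q(t)+(1-3z)\,b\bigr].$$

Substituting in~\eqref{eq:split} gives the formula for $D$. At $z=1/6$ we have $q(s)=(9-s)/36$, $a=7/18$ and $b=2/3$. The formula becomes
$$3\cdot6^8\,D(1/6;s,t)=3(45-19s)(21-5t)-28(9-s)(9-t),$$
which expands to~\eqref{eq:Dsixth}.
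\end{proof}

\subsection{The generating function is not D-finite}

By Proposition~\ref{prop:typical}(1), the series $G$ is holomorphic for $|z|<\rho$. We need the following three results.

\begin{lem}\label{lem:H}
The series $H$ is holomorphic for $|z|<1/6$ and positive on $[0,1/6)$. Near $1/6$ it has the form
$$H(z)=H_1(z)\log(1-6z)+H_2(z),$$
where $H_1$ and $H_2$ are holomorphic at $1/6$ and $H_1$ is not identically zero.
\end{lem}

\begin{lem}\label{lem:branch}
The function $G$ does not extend to a single-valued holomorphic function on any punctured disc centred at $\rho$.
\end{lem}

\begin{lem}[Main lemma]\label{lem:continuation}
There is a set $\Omega\subseteq\C$ with finite complement such that $1/6\in\Omega$ and $G$ can be continued analytically along every path in $\Omega$ that starts in the disc $|z|<\rho$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from the second by taking $b_n=a_n$. So suppose that $b_n=a_n(1+O(\kappa^n))$ with $\kappa<1$, and that $B(z)=\sum_nb_nz^n$ is annihilated by a non-zero linear differential operator $\mathcal D$ with polynomial coefficients. By Theorem~\ref{thm:quotient} and Proposition~\ref{prop:typical}(1),
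$$B=\frac GH+R,$$
where $R$ is holomorphic in a disc centred at $0$ of radius larger than $\rho$.

\medskip
\textbf{Step 1: removing the error term.}
Recall that $\rho<1/6$. Choose a small closed disc centred at $\rho$, contained in $\{|z|<1/6\}$ and in $\Omega\cup\{\rho\}$, on which $R$ is holomorphic and $H$ does not vanish. Let $z_0<\rho$ be the leftmost point of this disc. Let $\widetilde G$ be the germ at $z_0$ obtained by continuing $G$ once around the boundary circle. It exists by Lemma~\ref{lem:continuation}. By Lemma~\ref{lem:branch}, the germ
$$V=G-\widetilde G$$
is not identically zero.

Continuing $B$ around the same circle gives $\widetilde G/H+R$, which is again annihilated by $\mathcal D$. Taking the difference, we find that $\mathcal D(V/H)=0$.

\medskip
\textbf{Step 2: moving to the singularity of $H$.}
Let $\Delta\subseteq\Omega$ be a small open disc centred at $1/6$, on which $H_1$ and $H_2$ are holomorphic. Continue $V$ from $z_0$ to a point $z_1\in\Delta$ along a path in $\Omega\cap\{|z|<1/6\}$. By Lemma~\ref{lem:continuation} and the monodromy theorem, the resulting germ extends to a holomorphic function on all of $\Delta$. We still call this function $V$, and it is not identically zero. The relation $\mathcal D(V/H)=0$ persists under meromorphic continuation.

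Now turn $j$ times around $1/6$ inside $\Delta$. The function $V$ is unchanged, while $H$ becomes $H+2\pi\mathrm i jH_1$ by Lemma~\ref{lem:H}. So $\mathcal D$ annihilates all the meromorphic germs at $z_1$ given by
$$\frac V{H+2\pi\mathrm ijH_1}=\frac V{2\pi\mathrm iH_1}\cdot\frac1{\psi+j},\qquad j\in\Z,\qquad\text{where }\psi=\frac H{2\pi\mathrm iH_1}.$$
The function $\psi$ is not constant, since one turn increases it by $1$. Its image therefore contains an open set. The rational functions $y\mapsto1/(y+j)$ are linearly independent over $\C$, so the germs above are linearly independent too. This is impossible, because the dimension of the space of solutions of $\mathcal D$ is at most its order.
\end{proof}

\subsection{Preliminary results: the first singularities of $H$ and $G$}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
The trinomial coefficients of order $n$ sum to $3^n$, and there are at most $(n+1)^2$ of them. Hence $9^n/(n+1)^2\leq w_n\leq9^n$, and $W$ has radius of convergence $1/9$. By Pringsheim's theorem, $W$ is singular at $1/9$.

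The point $1/9$ is a regular singular point of~\eqref{eq:ode}, and both exponents there are equal to $0$. So every solution has the form $W_1(y)\log(1-9y)+W_2(y)$, with $W_1$ and $W_2$ holomorphic at $1/9$. For the solution $W$, the function $W_1$ cannot vanish identically.

We conclude by~\eqref{eq:H}, since $|z/(1-3z)|<1/3$ for $|z|<1/6$ and
\[1-\frac{9z^2}{(1-3z)^2}=\frac{1-6z}{(1-3z)^2}.\qedhere\]
\end{proof}

For the next proof we recall a theorem of Wielandt~\cite[Theorem 8.4.5]{HJ}. Let $A$ be an irreducible non-negative matrix with spectral radius $\lambda$, and let $A'$ be a complex matrix with $|A'|\leq A$ entrywise. Then $A'$ has spectral radius at most $\lambda$. If $\lambda$ is an eigenvalue of $A'$, then $A'$ is conjugate to $A$ by a diagonal unitary matrix.

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Let $u=(u_e)$ range over the torus $\mathbb T=\{|u_e|=1\text{ for all }e\}$, with its Haar probability measure $du$. Let $A(u)$ be the Hermitian matrix obtained from $X$ by setting $z=1$. Since $\Gamma$ is bipartite with ten rows, its eigenvalues are two zeros and the numbers $\pm\sqrt{\mu_k(u)}$, for some continuous functions $\mu_1\geq\dots\geq\mu_{10}\geq0$. Moreover,
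$$\delta(\Gamma)=\prod_{k=1}^{10}\bigl(1-z\mu_k(u)\bigr).$$

By Wielandt's theorem, $\mu_1(u)\leq\lambda^2$. Equality holds at $u=(1,\dots,1)$. Whenever it holds, $A(u)$ is diagonally conjugate to the adjacency matrix of $\Gamma$, which has two consequences.
\begin{itemize}
\item The eigenvalue $\lambda$ of $A(u)$ is simple. So $\mu_2<\lambda^2$ on all of $\mathbb T$, and $\max\mu_2<\lambda^2$ by compactness.
\item The product of the entries of $A(u)$ around a fixed cycle of $\Gamma$ equals $1$. So the set $\{\mu_1=\lambda^2\}$ has measure zero.
\end{itemize}

Set $\tau(u)=1/\mu_1(u)\geq\rho$ and $Q(z,u)=\tau(u)\prod_{k\geq2}(1-z\mu_k(u))^{-1}$. Lemma~\ref{lem:master} gives
\begin{equation}\label{eq:torus}
G(z)=\int_{\mathbb T}\frac{Q(z,u)}{\tau(u)-z}\,du
\end{equation}
for $|z|<\rho$, and this formula continues $G$ to $\C\setminus[\rho,\infty)$. Choose $r>0$ so small that, for all $u$, the function $Q(\cdot,u)$ is holomorphic for $|z-\rho|<2r$ and positive at the real points of this disc.

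Now let $|z-\rho|<r$. The part of~\eqref{eq:torus} where $\tau(u)\geq\rho+r$ is holomorphic in this disc. In the remaining part, replacing $Q(z,u)$ by $Q(\tau(u),u)$ changes the integral by a holomorphic function. Therefore
$$G(z)=\int\frac{\nu(dy)}{y-z}+(\text{a function holomorphic for }|z-\rho|<r),$$
where $\nu$ is the image under $\tau$ of the positive measure $Q(\tau(u),u)\,du$ on $\{\tau<\rho+r\}$.

For $0<r'<r$, the set $\{\tau<\rho+r'\}$ is open and non-empty, while $\{\tau=\rho\}$ has measure zero. So $\nu$ gives positive mass to every interval $(\rho,\rho+r')$.

Suppose that $G$ extended to a single-valued holomorphic function on $0<|z-\rho|<r'$. This extension would agree with~\eqref{eq:torus} on the slit disc, which is connected. So~\eqref{eq:torus} would have no jump across $(\rho,\rho+r')$. The Stieltjes inversion formula would then give $\nu((\rho,\rho+r'))=0$, a contradiction.
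\end{proof}

\subsection{The proof of the main lemma}

We write $G$ as a contour integral in one variable, whose integrand has eight singular points. The contour can be moved along with $z$ as long as these points remain distinct. We then check that they are distinct at $z=1/6$.

\begin{proof}[Proof of Lemma~\ref{lem:continuation}]
By Lemma~\ref{lem:det}, we can write
$$D(z;s,t)=P_0-P_1s-P_2t+P_3st,$$
where the $P_k$ are polynomials in $z$ with
$$P_0=1+O(z),\qquad P_1=z^2+O(z^3),\qquad P_2=z^2+O(z^3),\qquad P_3=z^4+O(z^5).$$
Define
$$m_z(\zeta)=\frac{P_0-P_1\zeta}{P_2-P_3\zeta},\qquad S(\zeta)=\sum_{n\geq0}w_n\zeta^{-n-1},\qquad\Sigma=\{0,1,9,\infty\}.$$
The series $S(\zeta)=W(1/\zeta)/\zeta$ converges for $|\zeta|>9$. By~\eqref{eq:ode}, it can be continued along every path in the Riemann sphere that avoids $\Sigma$.

\medskip
\textbf{Claim 1.} \emph{For all sufficiently small $z\neq0$,}
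\begin{equation}\label{eq:contour}
G(z)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=10}J(z,\zeta)\,d\zeta,\qquad\text{\emph{where} }J(z,\zeta)=\frac{S(\zeta)\,S(m_z(\zeta))}{P_2-P_3\zeta}.
\end{equation}

For such $z$, the value $m_z(\zeta)$ is finite and has modulus larger than $9$ whenever $|\zeta|\leq10$. The Laurent polynomials $s$ and $t$ involve disjoint sets of variables. Taking the constant term of $1/D$ in the variables of $t$ gives
$$\sum_{n\geq0}w_n\frac{(P_2-P_3s)^n}{(P_0-P_1s)^{n+1}}=\frac{S(m_z(s))}{P_2-P_3s}.$$
This is a holomorphic function of $s$ in a neighbourhood of $|s|\leq10$. Taking the constant term in the variables of $s$ replaces each power $s^n$ in its Taylor series by $w_n=\frac1{2\pi\mathrm i}\oint S(\zeta)\zeta^n\,d\zeta$. With Lemma~\ref{lem:master}, this proves the claim.

\medskip
Let $\Omega$ be the set of $z\in\C$ such that $P_0P_3-P_1P_2\neq0$ and the M\"obius transformation $m_z$ satisfies $m_z(\Sigma)\cap\Sigma=\emptyset$.

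\medskip
\textbf{Claim 2.} \emph{The set $\Omega$ contains $1/6$ and has finite complement.}

By~\eqref{eq:Dsixth},
$$m_{1/6}(\zeta)=\frac{567-945\,\zeta}{423-257\,\zeta}.$$
This map is non-degenerate, since $567\cdot257\neq945\cdot423$. It sends $0,1,9,\infty$ to
$$\frac{63}{47},\qquad-\frac{189}{83},\qquad\frac{21}{5},\qquad\frac{945}{257},$$
and none of these values lies in $\Sigma$. So $1/6\in\Omega$. The set $\Omega$ is defined by the non-vanishing of seventeen polynomials in $z$: the determinant, and one polynomial for each pair in $\Sigma\times\Sigma$. None of them vanishes at $1/6$, so each has finitely many zeros.

\medskip
\textbf{Claim 3.} \emph{The function $G$ can be continued along every path in $\Omega$ that starts at a sufficiently small point.}

For $z\in\Omega$, the set $\Sigma_z=\Sigma\cup m_z^{-1}(\Sigma)$ consists of eight distinct points of the sphere, which depend continuously on $z$. Let
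$$\mathcal X=\{(z,\zeta):z\in\Omega,\ \zeta\notin\Sigma_z\}.$$
On $\mathcal X$ both $\zeta$ and $m_z(\zeta)$ avoid $\Sigma$, and in particular $P_2-P_3\zeta\neq0$. Hence $J$ can be continued along every path in $\mathcal X$.

Let $(z_\ell)_{0\leq\ell\leq1}$ be a path in $\Omega$ whose starting point satisfies Claim~1, and let $C_0$ be the circle $|\zeta|=10$. The motion of the eight distinct points $\Sigma_{z_\ell}$ extends to an isotopy of the sphere. This isotopy carries $C_0$ to a continuous family of loops $C_\ell$, with $C_\ell$ disjoint from $\Sigma_{z_\ell}$.

We continue $J$ along the cylinder swept out in $\mathcal X$ by the loops $\{z_\ell\}\times C_\ell$. The fundamental group of the cylinder is generated by $C_0$, along which $J$ is single-valued. So $J$ is single-valued along every $C_\ell$.

By compactness, the integral $\frac1{2\pi\mathrm i}\oint_{C_\ell}J(z,\zeta)\,d\zeta$ defines a holomorphic function of $z$ near $z_\ell$. By Cauchy's theorem, the functions attached to nearby values of $\ell$ agree. They therefore form an analytic continuation of~\eqref{eq:contour} along the path, which proves the claim.

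\medskip
Finally, $\Omega\cap\{|z|<\rho\}$ is connected and $G$ is holomorphic there. So the path may start at any point of this set, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AABRV} M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc and V.~Vatter, \emph{Geometric grid classes of permutations}, Trans. Amer. Math. Soc. 365 (2013), 5859--5881.

\bibitem{AV} M.~Albert and V.~Vatter, \emph{An elementary proof of Bevan's theorem on the growth of grid classes of permutations}, Proc. Edinb. Math. Soc. 62 (2019), 975--984.

\bibitem{AB} N.~Alshammari and D.~Bevan, \emph{On the asymptotic enumeration and limit shapes of monotone grid classes of permutations}, arXiv preprint, 2024.

\bibitem{Atk} M.~D. Atkinson, \emph{Permutations which are the union of an increasing and a decreasing subsequence}, Electron. J. Combin. 5 (1998), R6.

\bibitem{BevGrowth} D.~Bevan, \emph{Growth rates of permutation grid classes, tours on graphs, and the spectral radius}, Trans. Amer. Math. Soc. 367 (2015), 5863--5889.

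\bibitem{BevThesis} D.~Bevan, \emph{On the growth of permutation classes}, PhD thesis, The Open University, 2015.

\bibitem{BBR} D.~Bevan, R.~Brignall and N.~Ru\v{s}kuc, \emph{On cycles in monotone grid classes of permutations}, arXiv preprint, 2024.

\bibitem{BP} J.~Borga and R.~Penaguiao, \emph{The feasible regions for consecutive patterns of pattern-avoiding permutations}, arXiv:2010.06273.

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{GP} S.~Garrabrant and I.~Pak, \emph{Pattern avoidance is not P-recursive}, arXiv:1505.06508.

\bibitem{HS} W.~A. Harris, Jr. and Y.~Sibuya, \emph{The reciprocals of solutions of linear ordinary differential equations}, Adv. Math. 58 (1985), 119--132.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, second edition, Cambridge University Press, 2013.

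\bibitem{HV} S.~Huczynska and V.~Vatter, \emph{Grid classes and the Fibonacci dichotomy for restricted permutations}, Electron. J. Combin. 13 (2006), R54.

\bibitem{Par} W.~Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. 112 (1964), 55--66.

\bibitem{Vat15} V.~Vatter, \emph{Permutation classes}, in Handbook of Enumerative Combinatorics, CRC Press, 2015.

\bibitem{Vat26} V.~Vatter, \emph{An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting}, Discrete Math. Theor. Comput. Sci. 28:1 (2026), arXiv:2602.16355.

\bibitem{Zag} D.~Zagier, \emph{Integral solutions of Ap\'ery-like recurrence equations}, in Groups and Symmetries, CRM Proc. Lecture Notes 47, Amer. Math. Soc., 2009, 349--366.

\end{thebibliography}
\end{document}
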